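\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcD}{\mathcal D}
\newcommand{\actson}{\curvearrowright}

\title[A normal form for minimal actions of amenable groups]{A normal form up to orbit equivalence for free minimal Cantor actions of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every free minimal action $\alpha$ of a countable amenable group on the Cantor space is orbit equivalent to a minimal $\Z$-action with a copy of $\alpha$ glued along a closed wandering set. Any $\Z$-action with the right invariant measures, and any wandering Cantor set, may be used. It follows that, for all amenable groups, invariant measures classify free minimal actions up to homeomorphisms which preserve orbits outside a meager, universally null set. They also classify these actions up to exact orbit equivalence within each stable orbit equivalence class. Whether all these actions are orbit equivalent to $\Z$-actions is not decided here.
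\end{abstract}
\maketitle

\section{Introduction}

Given two minimal actions $\alpha,\beta$ of countable groups on Cantor spaces, one would like to decide whether they are \emph{orbit equivalent}, that is, whether some homeomorphism maps the $\alpha$-orbits onto the $\beta$-orbits. Such a homeomorphism must carry the set $\mcM(\alpha)$ of $\alpha$-invariant Borel probability measures onto $\mcM(\beta)$. We write $\mcM(\alpha)\cong\mcM(\beta)$ when a homeomorphism with the latter property exists.

Giordano, Putnam and Skau \cite{GPS95} proved that this necessary condition is sufficient for $\Z$-actions, and together with Matui they extended their theorem to $\Z^d$ \cite{GMPS}. By analogy with the theorems of Dye and Ornstein--Weiss, it has long been conjectured that the same holds for free minimal actions of all countable amenable groups.

This problem motivates Melleray's study of clopen type semigroups \cite{Mel}. He isolates a weaker question: does a minimal action of an amenable group always have the same invariant measures as some $\Z$-action? He observes that dynamical comparison would give a positive answer. Glasner and Liu \cite{GL} have now established comparison for all amenable groups, and deduced that free Cantor actions of these groups are almost finite. Elek and Tim\'ar \cite{ET} extended almost finiteness to minimal amenable \'etale equivalence relations with an invariant measure. The conclusion of \cite{GL} concerns the measures of the $\Z$-action, and does not relate its orbits to those of the original action. Elliott and Niu \cite{EN} classify orbit structures for all amenable groups, but after passing to a uniform tracial completion, so their isomorphisms need not be induced by homeomorphisms.

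Our aim is to see how much of the topological classification holds for an arbitrary amenable group. Write $R_\alpha$ for the orbit relation of $\alpha$, and $R\vee S$ for the equivalence relation generated by $R$ and $S$. The main result is the following normal form.

\begin{theorem*}[see Theorem \ref{t:normal}]
Let $\alpha$ be a free minimal action of a countable amenable group on a Cantor space $X$. Let $T$ be a minimal homeomorphism of a Cantor space $X'$ with $\mcM(T)\cong\mcM(\alpha)$, and let $j\colon X\to X'$ be a continuous injection whose image meets each $T$-orbit at most once. Such $T$ and $j$ exist, and for every choice of them some homeomorphism carries $R_\alpha$ onto $R_T\vee j(R_\alpha)$.
\end{theorem*}

The isomorphism is exact: no set is discarded. It separates the measures, which are carried by $T$, from the remaining orbit structure, which is confined to a null set. We derive two classification theorems.

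\begin{theorem*}[see Theorems \ref{t:dye} and \ref{t:exact}]
Let $\alpha,\beta$ be free minimal Cantor actions of countable amenable groups.
\begin{itemize}
\item One has $\mcM(\alpha)\cong\mcM(\beta)$ iff some homeomorphism maps $\alpha$-orbits onto $\beta$-orbits outside an invariant meager $F_\sigma$ set which, on both sides, is null for all invariant measures.
\item The actions are orbit equivalent iff $\mcM(\alpha)\cong\mcM(\beta)$ and their orbit relations have isomorphic restrictions to some nonempty clopen sets.
\end{itemize}
\end{theorem*}

There is a similar result for inclusions of orbits. When $\mcM(\alpha)\cong\mcM(\beta)$, if some continuous injection maps $\alpha$-orbits into $\beta$-orbits, then some homeomorphism does (Theorem \ref{t:inclusion}). Freeness and amenability enter only through almost finiteness, so all these results also apply to the relations of \cite{ET}.

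These theorems fall short of the conjecture. We do not prove that the glued copy of $\alpha$ can be removed, and we do not give an example where it cannot.

Several of the ideas come from earlier work. For $\Z^d$, an approximately finite (AF) subrelation that agrees with the orbit relation outside a negligible set was built by Forrest \cite{For}. Our version uses the familiar procedure for making tilings nested, as in \cite{DHZ}. The strategy of placing copies of a relation on small closed sets, and moving these sets by a homogeneity theorem, comes from the absorption theorems of \cite{GPS04,Mat,MR}. The closest precursor of our Lemma \ref{l:split} is the splitting theorem of Matui \cite{Mat}, where the closed set is assumed to be \'etale. The sets produced by F\o lner tilings of a general group have no reason to be \'etale, and we show that, in the case we need, this assumption can be dropped.

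After fixing terminology, we approximate an action by an AF relation and prove the splitting lemma. We then establish the normal form and deduce the classification results. The last section contains some questions, and a short negative answer to a question of \cite{Mel} about generic unique ergodicity.

\section{Background}

\subsection{Some vocabulary}

By a \emph{relation} we mean a $\sigma$-compact equivalence relation with countable classes on a compact metrizable space. Two relations are \emph{isomorphic}, written $R\cong S$, if a homeomorphism carries one onto the other. We denote by $R|A$ the restriction of $R$ to a closed set $A$. If $Q$ is a relation on $A$ and $f\colon A\to X$ is a continuous injection, then $f(Q)$ is the transported relation on $f(A)$. When forming joins, a relation on a closed subset of $X$ is extended to $X$ by equality.

We let $\mcM(R)$ be the set of Borel probability measures preserved by every Borel partial bijection whose graph lies in $R$. Thus $\mcM(R_\alpha)=\mcM(\alpha)$. A Borel set is \emph{$R$-null} if it is null for all these measures, and its $R$-saturation is then $R$-null as well. Following \cite{MR}, a closed set is \emph{$R$-sparse} if it meets each class at most once. When all classes are infinite, sparse sets are null. Finally, $R$ is \emph{minimal} if every class is dense.

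\begin{lemma}\label{l:glue}
Let $E$ be a relation on $X$, let $Z$ be a closed $E$-null set, and let $Q$ be a relation on $Z$. Denote by $N$ the $E$-saturation of $Z$. Then $N$ is an $E$-null $F_\sigma$ set, every $E$-class outside $N$ is a class of $E\vee Q$, and $\mcM(E\vee Q)=\mcM(E)$.
\end{lemma}

\begin{proof}
The set $N$ is a projection of the $\sigma$-compact set $E\cap(X\times Z)$, and it is null because $Z$ is. Classes which miss $Z$ are unaffected by $Q$. An $E$-invariant measure is carried by $X\setminus N$, so it is invariant for $E\vee Q$. The reverse inclusion holds because $E\subseteq E\vee Q$.
\end{proof}

\subsection{Castles and AF relations}

Let $X$ be a Cantor space. A \emph{tower} consists of disjoint nonempty clopen sets $A_0,\dots,A_k$, its \emph{levels}, and homeomorphisms $\varphi_i\colon A_0\to A_i$ with $\varphi_0=\mathrm{id}$. Its \emph{base} is $A_0$, and its \emph{columns} are the sets $\{\varphi_0(x),\dots,\varphi_k(x)\}$ for $x\in A_0$. A \emph{castle} is a finite family of towers whose levels partition $X$.

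Cutting the bases into clopen pieces gives a \emph{subdivision} of a castle, which has the same columns. In this way the levels can be made to refine any given clopen partition. A castle $\mcC'$ \emph{refines} $\mcC$ if it has the same levels as some subdivision of $\mcC$, and every column of $\mcC$ lies in a column of $\mcC'$. In that case, whether two points of a $\mcC'$-column belong to the same $\mcC$-column depends only on their $\mcC'$-levels.

A relation $E$ is \emph{AF} if there is a refining sequence of castles $(\mcC_n)$, with diameters of levels tending to $0$, such that two points are $E$-equivalent iff they share a column of some $\mcC_n$. We call the columns of $\mcC_n$ the \emph{$n$-columns}. We always take for $\mcC_0$ the castle whose only level is $X$. AF relations are exactly the tail relations of Bratteli diagrams, up to isomorphism \cite{GPS04}.

Two standard observations will be used. First, any weak$^*$ cluster point, as $n\to\infty$, of uniform measures on $n$-columns belongs to $\mcM(E)$. Second, if $E$ is minimal then by compactness a given nonempty open set meets every $n$-column once $n$ is large.

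We rely on two known theorems.

\begin{theorem}[Giordano--Putnam--Skau \cite{GPS95}; see also \cite{Put,MR}]\label{t:GPS}
Every minimal AF relation on a Cantor space is the orbit relation of a minimal homeomorphism. Two minimal homeomorphisms $T,T'$ of Cantor spaces are orbit equivalent iff $\mcM(T)\cong\mcM(T')$.
\end{theorem}

\begin{theorem}[{\cite[Lemma 4.15]{GPS04}; see also \cite{MR}}]\label{t:homog}
Let $E$ be a minimal AF relation on a Cantor space $X$. Every homeomorphism between two $E$-sparse sets extends to a homeomorphism $g$ of $X$ such that $g(E)=E$.
\end{theorem}

In \cite{GPS04} this is stated for closed, \'etale, null sets and an isomorphism between the restricted relations. A sparse set is null, and it is \'etale because the restricted relation is equality.

\subsection{Almost finiteness}

Let $\alpha\colon\Gamma\actson X$ be an action of a countable group on a Cantor space. An \emph{$\alpha$-castle} is a castle whose maps $\varphi_i$ are locally given by elements of $\Gamma$.

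\begin{defn}
We call $\alpha$ \emph{almost finite} if, for every finite $K\subseteq\Gamma$ and every $\varepsilon>0$, there are an $\alpha$-castle and a clopen set $U$ such that:
\begin{itemize}
\item for each $x\in U$, the set $Kx$ is contained in the column of $x$;
\item each column $C$ satisfies $|C\setminus U|\le\varepsilon|C|$.
\end{itemize}
\end{defn}

Every free Cantor action of a countably infinite amenable group has this property. Indeed, by \cite[Theorem E]{GL} and \cite[Theorem 10.2]{Kerr}, the space is partitioned by finitely many clopen towers $(sB)_{s\in S}$ with arbitrarily invariant shapes $S$. One takes for $U$ the union of the levels $sB$ such that $Ks\subseteq S$.

By \cite[Theorem 1]{ET}, the property also holds for a minimal action of any countable group whose fixed-point sets are clopen, whose orbit relation is topologically amenable, and which has an invariant probability measure. We do not assume $\Gamma$ to be amenable below.

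\section{Cutting the orbits}

\subsection{A large AF subrelation}

\begin{prop}\label{p:AF}
Let $\alpha\colon\Gamma\actson X$ be minimal and almost finite, and let $V$ be a nonempty clopen set. There are a minimal AF relation $E\subseteq R_\alpha$ and a nonempty closed $E$-null set $Z\subseteq V$ such that $R_\alpha=E\vee R_\alpha|Z$.
\end{prop}

\begin{proof}
Write $\Gamma$ as an increasing union of finite sets $K_n$ containing the identity. We build a refining sequence of $\alpha$-castles $\mcC_n$, and clopen sets $U_n$, such that for $n\ge1$:
\begin{enumerate}
\item the levels of $\mcC_n$ have diameter at most $1/n$;
\item for $x\in U_n$, the set $K_nx$ lies in the $n$-column of $x$;
\item each $n$-column $C$ satisfies $|C\setminus U_n|\le |C|/n$.
\end{enumerate}

Suppose that $\mcC_n$ is given. Let $b\colon X\to X$ send each point to the base point of its $n$-column. By compactness there is a finite $F\subseteq\Gamma$ such that the $n$-column of every $x$ lies in $Fx$. Almost finiteness, applied to $FK_{n+1}$ and a small $\varepsilon$, gives a castle $\mcD$ and a clopen set $U$. Subdividing, we may assume that each level of $\mcD$ lies in a level of $\mcC_n$.

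Let $D$ be a column of $\mcD$. If $x\in D\cap U$ and $\gamma\in K_{n+1}$, then $b(\gamma x)\in F\gamma x\subseteq D$. Hence
\begin{equation}\label{e:inside}
K_{n+1}(D\cap U)\subseteq b^{-1}(D),
\end{equation}
and in particular $|b^{-1}(D)|\ge(1-\varepsilon)|D|$. On the other hand, if $b(x)\in D\cap U$ then $x\in Fb(x)\subseteq D$. It follows that
\[
b^{-1}(D)\setminus U\subseteq (D\setminus U)\cup b^{-1}(D\setminus U),
\]
and the right-hand side has at most $(1+|F|)\varepsilon|D|$ elements.

The sets $b^{-1}(D)$ are the columns of an $\alpha$-castle refining $\mcC_n$. To see this, note that the levels of $\mcD$ cut the bases of $\mcC_n$ into clopen pieces, and so define a subdivision of $\mcC_n$. We join those of its towers whose bases lie in a common tower of $\mcD$, using the maps of $\mcD$. Subdivide the result to obtain (1), call it $\mcC_{n+1}$, and set $U_{n+1}=U$. Then (2) follows from \eqref{e:inside}, and (3) holds if $\varepsilon$ is small enough.

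Let $E\subseteq R_\alpha$ be the resulting AF relation. For $\gamma\in\Gamma$ consider the closed set
\[
Z_\gamma=\bigcap_{n\colon\gamma\in K_n}(X\setminus U_n).
\]
By (2), we have $(x,\gamma x)\in E$ whenever $x\notin Z_\gamma$. Each $\mu\in\mcM(E)$ is an average of uniform measures on $n$-columns, so (3) gives $\mu(X\setminus U_n)\le1/n$. Thus $Z_\gamma$ is $E$-null. Consequently $\mu(\gamma A)\ge\mu(A)$ for every Borel set $A$ and every $\gamma$, so $\mu$ is $\alpha$-invariant.

The closure of an $E$-class is $E$-invariant, because $E$ is generated by local homeomorphisms. It therefore carries an element of $\mcM(E)$, obtained as a limit of uniform measures on columns. This measure has full support since $\alpha$ is minimal. Hence $E$ is minimal.

It remains to gather the sets $Z_\gamma$ into one closed set. Enumerate $\Gamma$ as $(\gamma_k)$, fix $p\in V$, and choose clopen neighborhoods $V_k\subseteq V$ of $p$ decreasing to $\{p\}$. For each $k$ and large $n$, every tower of $\mcC_n$ has a level contained in $V_k$. Projecting each tower onto one such level gives a continuous map $r_k\colon X\to V_k$ with graph in $E$. Put
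\[
Z=\{p\}\cup\bigcup_k r_k(Z_{\gamma_k}).
\]
This set is closed, contained in $V$, and $E$-null.

If an $E$-class is not a whole $\alpha$-orbit, it contains some $x$ such that $(x,\gamma_kx)\notin E$ for some $k$. Then $x\in Z_{\gamma_k}$, so this class meets $Z$. This proves that $R_\alpha=E\vee R_\alpha|Z$.
\end{proof}

\subsection{Splitting along a closed null set}

The set $Z$ may meet an $E$-class many times. We now cut every such class into pieces, one for each of its points in $Z$, without losing minimality.

\begin{lemma}\label{l:split}
Let $E$ be a minimal AF relation on a Cantor space $X$, and let $Z$ be a nonempty closed $E$-null set. There is a minimal AF relation $E'\subseteq E$ such that $Z$ is $E'$-sparse and $E=E'\vee E|Z$. Moreover $\mcM(E')=\mcM(E)$.
\end{lemma}

\begin{proof}
Let $(\mcC_n)$ define $E$, and let $Z_n$ be the union of the levels of $\mcC_n$ which meet $Z$. These clopen sets decrease to $Z$, and $Z_0=X$.

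The largest value of $|C\cap Z_m|/|C|$ over all $m$-columns $C$ tends to $0$. Otherwise a limit of uniform measures on columns would be an invariant measure giving positive mass to $Z$. By minimality, for each $n$ there is $c>0$ such that, for large $m$, every $m$-column $C$ contains at least $c|C|$ columns from each tower of $\mcC_n$. At most $|C\cap Z_m|$ of these meet $Z_m$. After passing to a subsequence we may therefore assume:

\begin{itemize}
\item[$(*)$] For each $(n+1)$-column $C$ and each tower of $\mcC_n$, more than $|C\cap Z_{n+1}|$ columns of that tower are contained in $C\setminus Z_{n+1}$.
\end{itemize}

We partition every $n$-column into \emph{$n$-blocks}, using the same partition of the levels for all columns of a given tower, so that the following conditions hold.
\begin{enumerate}
\item[(a)] Each $n$-block contains at most one point of $Z_n$.
\item[(b)] Let $D$ be an $m$-column with $m\le n$. If $D\cap Z_n=\emptyset$, then $D$ lies in a single $n$-block. Otherwise, every $n$-block which meets $D$ contains a point of $D\cap Z_n$.
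\item[(c)] Each $n$-block is contained in an $(n+1)$-block.
\item[(d)] Each $(n+1)$-block contains a whole column from each tower of $\mcC_n$.
\end{enumerate}

The $0$-blocks are the singletons. Suppose that the $n$-blocks are defined. Order the levels of $\mcC_{n+1}$, and let $C$ be an $(n+1)$-column. If $C$ misses $Z_{n+1}$, we make it a single block. Otherwise we assign each $n$-block in $C$ to a point of $C\cap Z_{n+1}$ by the two rules below. The union of the $n$-blocks assigned to a given point is an $(n+1)$-block.

\begin{itemize}
\item Each $n$-column in $C$ which misses $Z_{n+1}$ is assigned in its entirety to a single point. By $(*)$, we can arrange that every point of $C\cap Z_{n+1}$ receives a column from every tower of $\mcC_n$.
\item Let $B$ be an $n$-block whose $n$-column meets $Z_{n+1}$. By (a) and (b), it contains a unique point $w\in Z_n$. Take the least $l\le n$ such that the $l$-column of $w$ meets $Z_{n+1}$, and assign $B$ to the first point of $Z_{n+1}$ in this $l$-column.
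\end{itemize}

All the data involved depend only on the levels of $\mcC_{n+1}$, so the choices can be made uniformly on each tower. If $w\in Z_{n+1}$, then $l=0$ and the block of $w$ is assigned to $w$. This gives (a). Conditions (c) and (d) follow from the construction and $(*)$.

We check (b) at stage $n+1$. It is clear for $m=n+1$. It is also clear if $m\le n$ and the $n$-column containing $D$ misses $Z_{n+1}$, since that column then lies in a single block. In the remaining situation the second rule applies, and there are three cases.

If $D\cap Z_n=\emptyset$, then $D$ already lies in a single $n$-block.

If $D$ meets $Z_n$ but not $Z_{n+1}$, then by induction each $n$-block meeting $D$ has its point $w$ in $D$. For all these points, the smallest column meeting $Z_{n+1}$ is the same column, which strictly contains $D$. So all these blocks are assigned to the same point.

If $D$ meets $Z_{n+1}$, then again each $n$-block meeting $D$ has its point $w$ in $D$. This time $l\le m$, so the block is assigned to a point of $D\cap Z_{n+1}$. The induction is complete.

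The $n$-blocks are the columns of a castle with the same levels as $\mcC_n$. By (c) these castles form a refining sequence, so they define an AF relation $E'\subseteq E$. By (d), every $E'$-class meets every level of every $\mcC_n$, so $E'$ is minimal. By (a), the set $Z$ is $E'$-sparse.

Let $(x,y)\in E$, and choose an $m$-column $D$ containing both points. Since $D$ is finite, there is $n\ge m$ with $D\cap Z_n=D\cap Z$. If this set is empty, (b) gives $(x,y)\in E'$. If not, (b) shows that each of $x,y$ is $E'$-equivalent to a point of $D\cap Z$. Hence $E=E'\vee E|Z$. As $Z$ is $E'$-null, the assertion about measures follows from Lemma \ref{l:glue}.
\end{proof}

\begin{theorem}\label{t:core}
Let $\alpha$ be a minimal almost finite action on a Cantor space, and let $V$ be a nonempty clopen set. There are a minimal AF relation $E\subseteq R_\alpha$ and an $E$-sparse set $Y\subseteq V$ such that
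\[
R_\alpha=E\vee R_\alpha|Y\qquad\text{and}\qquad\mcM(E)=\mcM(\alpha).
\]
\end{theorem}

\begin{proof}
Take $E_0$ and $Y$ from Proposition \ref{p:AF}, and let $E$ be obtained by splitting $E_0$ along $Y$. Then
\[
R_\alpha=E\vee E_0|Y\vee R_\alpha|Y=E\vee R_\alpha|Y .
\]
Lemma \ref{l:glue} gives the equality of the sets of measures.
\end{proof}

By Theorem \ref{t:GPS}, we have $E=R_T$ for a minimal homeomorphism $T$. So the $\Z$-action in Melleray's question can be found inside the full group of $\alpha$, and $R_\alpha$ is recovered from it by making identifications along one closed wandering set.

\section{The normal form}

The set $Y$ above depends on many choices, and we know little about $R_\alpha|Y$. We now replace it by a copy of the whole action. We first record a standard fact.

\begin{lemma}\label{l:copy}
Let $E$ be a minimal AF relation on a Cantor space $X$. There is a continuous injection $\iota\colon X\to X$ such that $\iota(X)$ is $E$-null and $\iota(E)=E|\iota(X)$.
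\end{lemma}

\begin{proof}
View $E$ as the tail relation of a simple Bratteli diagram with edge sets $A_1,A_2,\dots$. The path space is infinite, so we may choose vertices $v_0,v_1,\dots$ at increasing depths, with $v_0$ the root, such that there are at least $2|A_n|$ finite paths from $v_{n-1}$ to $v_n$. Let $i_n$ be an injection of $A_n$ into this set of paths, and define
\[
\iota(a_1a_2\cdots)=i_1(a_1)\,i_2(a_2)\cdots .
\]
This map is continuous and injective, and two paths are tail equivalent iff their images are.

An invariant measure gives the same mass to all cylinders defined by paths from the root to $v_n$. There are at least $2^n|A_1|\cdots|A_n|$ such cylinders, and $\iota(X)$ is covered by at most $|A_1|\cdots|A_n|$ of them. So $\iota(X)$ has measure at most $2^{-n}$ for every $n$.
\end{proof}

\begin{theorem}\label{t:normal}
Let $\alpha$ be a minimal almost finite action on a Cantor space $X$, and let $V\subseteq X$ be nonempty and clopen. Let $T$ be a minimal homeomorphism of a Cantor space $X'$ with $\mcM(T)\cong\mcM(\alpha)$, and let $j\colon V\to X'$ be a continuous injection with $R_T$-sparse image. Then
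\[
R_\alpha\cong R_T\vee j(R_\alpha|V).
\]
There exists such a $T$, and for each such $T$ there exists such a $j$.
\end{theorem}

\begin{proof}
Put $R=R_\alpha$, and write $R=E\vee R|Y$ as in Theorem \ref{t:core}, with $Y\subseteq V$. The existence of $T$ follows from Theorem \ref{t:GPS} applied to $E$.

Let $\iota$ be given by Lemma \ref{l:copy}. Both $Y$ and $\iota(Y)$ are $E$-sparse. By Theorem \ref{t:homog}, the restriction of $\iota$ to $Y$ extends to a homeomorphism $g$ of $X$ preserving $E$. Thus
\[
g(R)=E\vee\iota(R|Y).
\]
This relation contains $\iota(E)$ and $\iota(R|Y)$, so it contains their join $\iota(R)$. Since $Y\subseteq V$, we obtain
\[
g(R)=E\vee\iota(R|V).
\]

Now apply Lemma \ref{l:split} to $E$ and the closed null set $\iota(V)$. We get a minimal AF relation $E'$, for which $\iota(V)$ is sparse, such that $\mcM(E')=\mcM(\alpha)$ and $E=E'\vee E|\iota(V)$. Because $E|\iota(V)=\iota(E|V)\subseteq\iota(R|V)$, this yields
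\begin{equation}\label{e:normal}
g(R)=E'\vee\iota(R|V).
\end{equation}

Let $T$ be as in the statement. Theorem \ref{t:GPS} provides a homeomorphism $k\colon X\to X'$ with $k(E')=R_T$. The restriction of $k\iota$ to $V$ has $R_T$-sparse image, which proves the existence of $j$.

Finally, let $j$ be any injection as in the statement. The sets $\iota(V)$ and $k^{-1}j(V)$ are $E'$-sparse. By Theorem \ref{t:homog} there is a homeomorphism $g'$ preserving $E'$ such that $g'\iota=k^{-1}j$ on $V$. Applying $kg'$ to \eqref{e:normal} gives $kg'g(R)=R_T\vee j(R|V)$.
\end{proof}

\section{Classification results}

Throughout this section $\alpha\colon\Gamma\actson X$ and $\beta\colon\Lambda\actson X'$ are minimal almost finite actions on Cantor spaces. In particular they may be any free minimal actions of countable amenable groups.

\subsection{Orbit equivalence outside a negligible set}

\begin{defn}
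A homeomorphism $h\colon X\to X'$ is an \emph{almost orbit equivalence} if there is an $\alpha$-invariant $F_\sigma$ set $N$ such that $N$ is $R_\alpha$-null, $h(N)$ is $R_\beta$-null, and $h(\Gamma x)=\Lambda h(x)$ for every $x\notin N$.
\end{defn}

Such a set $N$ is meager, since invariant measures exist and have full support.

\begin{theorem}\label{t:dye}
There is an almost orbit equivalence from $\alpha$ to $\beta$ if, and only if, $\mcM(\alpha)\cong\mcM(\beta)$.
\end{theorem}

\begin{proof}
Let $h$ be an almost orbit equivalence. All invariant measures are carried by $X\setminus N$ and $X'\setminus h(N)$ respectively, and $h$ identifies the relations on these invariant sets. Hence $h_*\mcM(\alpha)=\mcM(\beta)$.

Conversely, assume that $\mcM(\alpha)\cong\mcM(\beta)$. Take $(E_\alpha,Y_\alpha)$ and $(E_\beta,Y_\beta)$ from Theorem \ref{t:core}. By Theorem \ref{t:GPS} there is a homeomorphism $h$ with $h(E_\alpha)=E_\beta$. Let $N$ be the $E_\alpha$-saturation of $Y_\alpha\cup h^{-1}(Y_\beta)$. It is $F_\sigma$, and both $N$ and $h(N)$ are null. By Lemma \ref{l:glue}, every $E_\alpha$-class outside $N$ is an $\alpha$-orbit, and its image is a $\beta$-orbit. In particular $N$ is $\alpha$-invariant.
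\end{proof}

\subsection{Exact orbit equivalence}

The actions are \emph{stably orbit equivalent} if $R_\alpha|V\cong R_\beta|W$ for some nonempty clopen sets $V,W$. A map is \emph{piecewise continuous} if its domain is a countable union of closed sets on each of which it is continuous.

\begin{theorem}\label{t:exact}
The following are equivalent:
\begin{enumerate}
\item $\alpha$ and $\beta$ are orbit equivalent.
\item $\mcM(\alpha)\cong\mcM(\beta)$, and there are piecewise continuous maps $\varphi\colon X\to X'$ and $\psi\colon X'\to X$ inducing mutually inverse bijections between the sets of orbits.
\item $\mcM(\alpha)\cong\mcM(\beta)$, and $\alpha$ and $\beta$ are stably orbit equivalent.
\end{enumerate}
\end{theorem}

No compatibility is required between the homeomorphism matching the measures and the other maps in (2) or (3).

\begin{proof}
Clearly (1) implies (2).

Assume (2), and let $(C_i)$ and $(C'_l)$ be closed covers witnessing piecewise continuity. For $\gamma\in\Gamma$ and $\lambda\in\Lambda$, the set
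\[
\{(x,x')\in C_i\times C'_l\colon x'=\lambda\varphi(x)\text{ and }x=\gamma\psi(x')\}
\]
is compact, and is the graph of a homeomorphism between closed subsets of $X$ and $X'$. Each of these homeomorphisms lifts the given bijection on orbits, so it is an isomorphism between the restricted relations. There are countably many of them, and their domains cover $X$.

By the Baire category theorem one of them, say $f$, is defined on a nonempty clopen set $V_0$. Since $V_0$ meets every $\alpha$-orbit, the closed set $f(V_0)$ meets every $\beta$-orbit. A second use of Baire's theorem shows that $f(V_0)$ contains a nonempty clopen set $W$. Then $V=f^{-1}(W)$ is clopen in $V_0$, hence in $X$, and (3) holds.

Assume (3), and let $f\colon V\to W$ carry $R_\alpha|V$ onto $R_\beta|W$. Choose $T$ and $j$ for $(\beta,W)$ as in Theorem \ref{t:normal}. Then $T$ and $jf$ satisfy the hypotheses of that theorem for $(\alpha,V)$. Therefore
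\[
R_\alpha\cong R_T\vee jf(R_\alpha|V)=R_T\vee j(R_\beta|W)\cong R_\beta .\qedhere
\]
\end{proof}

\subsection{Inclusions of orbits}

\begin{theorem}\label{t:inclusion}
The following are equivalent:
\begin{enumerate}
\item There is an almost orbit equivalence $h\colon X\to X'$ such that $h(R_\alpha)\subseteq R_\beta$.
\item $\mcM(\alpha)\cong\mcM(\beta)$, and there are a nonempty clopen $V\subseteq X$ and a continuous injection $f\colon V\to X'$ such that $f(R_\alpha|V)\subseteq R_\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) follows from Theorem \ref{t:dye}. Assume (2), and choose $T$ and $j$ for $(\beta,X')$ as in Theorem \ref{t:normal}. The image of $jf$ is $R_T$-sparse, so
\[
R_\alpha\cong R_T\vee jf(R_\alpha|V)\subseteq R_T\vee j(R_\beta)\cong R_\beta .
\]
By Lemma \ref{l:glue}, the two middle relations have the same invariant measures as $T$, and both agree with $R_T$ outside the null $F_\sigma$ set $\bigcup_{n\in\Z}T^nj(X')$. The composite of the two isomorphisms is the required $h$.
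\end{proof}

As an application, all free minimal actions of a given amenable group with a given invariant lie between two fixed relations, which differ only on a null set.

\begin{cor}
Let $\Gamma$ be a countably infinite amenable group and $T$ a minimal homeomorphism of a Cantor space. There are an $R_T$-sparse set $Y$ and a free action $\omega\colon\Gamma\actson Y$ with the following property. For every free minimal Cantor action $\alpha$ of $\Gamma$ with $\mcM(\alpha)\cong\mcM(T)$, the relation $R_\alpha$ is isomorphic to a relation lying between $R_T$ and $R_T\vee R_\omega$.
\end{cor}

\begin{proof}
We use the standard universal free action. Let $\Gamma$ act on functions on $\Gamma$ by $(\gamma c)(\delta)=c(\delta\gamma)$. For $\gamma\ne1$ put
\[
\Omega_\gamma=\{c\in\{0,1,2\}^\Gamma\colon c(\gamma\delta)\ne c(\delta)\text{ for all }\delta\in\Gamma\}.
\]
This is a nonempty subshift on which $\gamma$ has no fixed point. Fix a Cantor space $C$. Then $\Omega=C^\Gamma\times\prod_{\gamma\ne1}\Omega_\gamma$ is a Cantor space on which $\Gamma$ acts freely.

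Let $\Gamma\actson X$ be a free Cantor action and let $\gamma\neq 1$. Partition $X$ into clopen sets disjoint from their $\gamma$-translates. Coloring these sets greedily, one after the other, gives a continuous map $c_\gamma\colon X\to\{0,1,2\}$ with $c_\gamma(\gamma x)\ne c_\gamma(x)$ for all $x$. Reading these colorings and a homeomorphism $X\to C$ along orbits, we obtain an equivariant embedding $f\colon X\to\Omega$.

By Theorem \ref{t:normal} applied to $T$ itself, there is an $R_T$-sparse Cantor set $Y$. Choose a homeomorphism $j\colon\Omega\to Y$, and let $\omega$ be the transported action. For $\alpha$ as in the statement, we get $R_\alpha\cong R_T\vee jf(R_\alpha)\subseteq R_T\vee R_\omega$.
\end{proof}

\section{Concluding remarks and questions}

\subsection{On the classification problem}

By Theorems \ref{t:core} and \ref{t:dye}, each free minimal action of an amenable group is almost orbit equivalent to a minimal $\Z$-action, which is unique up to orbit equivalence. What is left of the conjecture is therefore the following question.

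\begin{question}
Are two almost orbit equivalent free minimal Cantor actions of amenable groups always orbit equivalent?
\end{question}

Theorem \ref{t:exact} shows that it would be enough to prove stable orbit equivalence. If the answer is negative, one will want a more flexible invariant than the stable class to complement the measures.

\begin{question}
Let $\alpha,\beta$ be minimal almost finite actions with $\mcM(\alpha)\cong\mcM(\beta)$. Suppose that each orbit relation is isomorphic to the restriction of the other to a closed set. Are $\alpha$ and $\beta$ orbit equivalent?
\end{question}

\subsection{On the space of actions}

Melleray asks in \cite[Section 6.2]{Mel} whether unique ergodicity is generic in the space $\mathrm{Min}(\Gamma)$ of minimal Cantor actions of an amenable group $\Gamma$, as it is for $\Z$. We point out that a theorem of Durand and Romashchenko gives a negative answer.

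\begin{prop}
For $d\ge2$, the uniquely ergodic actions form a nowhere dense subset of $\mathrm{Min}(\Z^d)$.
\end{prop}

\begin{proof}
Durand and Romashchenko \cite{DR} proved that every minimal effective $\Z$-subshift, with the second generator acting trivially, is a factor of a minimal $\Z^2$-subshift of finite type. Apply this to Oxtoby's minimal subshift which is not uniquely ergodic \cite{Oxt}; with computable parameters it is effective. Letting the remaining generators act trivially, we obtain an infinite minimal $\Z^d$-subshift of finite type $W$ with at least two invariant measures.

Let $O\subseteq\mathrm{Min}(\Z^d)$ consist of the actions admitting a continuous equivariant map to $W$. Such a map is given by a clopen partition subject to finitely many conditions on finitely many of its translates, so $O$ is open. It is also nonempty and invariant under conjugation. Since $\mathrm{Min}(\Z^d)$ has a dense conjugacy class \cite{Mel}, the set $O$ is dense.

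Any equivariant map to $W$ is onto by minimality, and invariant measures lift along it by amenability. So no element of $O$ is uniquely ergodic.
\end{proof}

\end{document}
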